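\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Mm}{\mathsf{M}}
\newcommand{\Aa}{\mathsf{A}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\textnormal{d}}
\newcommand{\ext}{\textnormal{ext}}
\DeclareMathOperator{\infspec}{inf\,spec}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Finiteness of polaron molecules]{Finiteness of polaron molecules, and applications to the dilute polaron gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ electrons in the Fr\"ohlich model, with coupling constant $\alpha$ and Coulomb repulsion $U$. For every $\alpha>0$, throughout the physical range $U>2\alpha$, and for either statistics, we prove that only boundedly many electrons can bind together. For fermions their number is at most of order $(U-2\alpha)^{-1}$. The low-energy states of a large system are dilute gases of finite molecules. This settles the question of Frank, Lieb, Seiringer and Thomas whether polarons coalesce. In a neutralizing background of small density $\rho$, we show that the energy is that of a classical Coulomb gas of such molecules, up to $O(\rho^{1/2})$ per electron.
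\end{abstract}

\maketitle

\section{Introduction and Main Results}

Electrons in a polar crystal repel each other directly, and attract each other through the polarization they induce. In Fr\"ohlich's model \cite{frohlich}, $N$ of them are described by
\begin{equation}\label{def:ham}
\Hh_N=\sum_{i=1}^N\big(-\Delta_i+\Phi(v_{x_i})\big)+\di\Gamma(1)+U\sum_{i<j}\frac1{|x_i-x_j|}\,.
\end{equation}
Here $\di\Gamma(1)$ is the number operator on the bosonic Fock space over $L^2(\R^3)$, $\Phi(v)=a^\dagger(v)+a(v)$, and $v_x(k)=\sqrt{\alpha/(2\pi^2)}\,|k|^{-1}e^{-ik\cdot x}$ with $\alpha>0$. The interaction is infinitesimally form-bounded by the Lieb--Yamazaki argument \cite{LY} (see \cite[App.~A]{DS}), and \eqref{def:ham} is defined by its quadratic form. Throughout, the electrons are either fermions with $q$ spin states, or spinless bosons.

At large distances the phonons produce an attraction $2\alpha/|x|$. The physical range of parameters is
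\[
u:=U-2\alpha>0\,,
\]
and we assume this from now on. With $E_N=\infspec\Hh_N$ one has
\begin{equation}\label{subadd}
E_N\le\widetilde E_N:=\min_{0<n<N}(E_n+E_{N-n})\,,
\end{equation}
and one speaks of binding if the inequality is strict.

A single polaron is by now well understood. For instance, its energy is concave in the square of the momentum \cite{polzer,DS}, and it reaches the continuum at finite momentum \cite{schmidt}. Less is known about many polarons. For $u<0$ the energy per particle is unbounded \cite{GM}. Frank, Lieb, Seiringer and Thomas \cite{FLST} proved that
\[
e=\lim_{N\to\infty}E_N/N=\inf_N E_N/N
\]
is finite for $u>0$, and that there is no binding at all if $U$ exceeds some $U_c(\alpha)$. On the other hand, any given number of electrons binds if $U/\alpha$ is close to $2$ and $\alpha$ is large \cite{MS,lewin,AH}. The behavior of a large system for $2\alpha<U<U_c(\alpha)$ was left open. It might form a gas of bipolarons, or coalesce into a single, possibly periodic, bound state. In \cite{FLST,FLST2} this is called ``perhaps the physically most interesting open problem''.

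Our first result shows that coalescence never occurs. We write $X=(x_1,\dots,x_N)$ and $w_R(x)=1/\max\{|x|,R\}$.

\begin{theorem}\label{thm:1}
There is a constant $C_0$, depending only on $\alpha$ and $q$ for fermions, and only on $\alpha$ and $U$ for bosons, such that the following holds.

\noindent (a) For all $N\ge1$ and $R\ge16$,
\begin{equation}\label{main}
\Hh_N\ge E_N+(U-2\alpha)\sum_{i<j}w_R(x_i-x_j)-\frac{C_0N}R\,.
\end{equation}

\noindent (b) If
\[
N>N_*:=1+\frac{2C_0}{U-2\alpha}\,,
\]
then $E_N=\widetilde E_N$. Moreover, along every minimizing sequence for $\Hh_N$, the probability that $\diam X\le R$ tends to zero for each fixed $R$.
\end{theorem}

The last statement also excludes bound states at threshold, which do occur in this model \cite{FLS}.

To describe what forms instead, let $\mathcal E_n(\ell)$ be the infimum of the energy of $n$ electrons confined to a ball of radius $\ell$. We call $n$ \emph{bound} if $\mathcal E_n(\ell)=E_n+O(\ell^{-2})$ as $\ell\to\infty$. Lemma~\ref{lem:dich} below shows that this holds whenever $E_n<\widetilde E_n$. The sizes of the optimal \emph{molecules} form the set
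\[
\Nn=\{n\ge1:\ n\text{ is bound and }E_n=ne\}\,.
\]

\begin{corollary}\label{cor}
(a) The set $\Nn$ is a non-empty subset of $[1,N_*]$. In particular $e=\min_{n\le N_*}E_n/n$. For $n\in\Nn$ one has $E_{N+n}=E_N+E_n$ for all large $N$.

\noindent (b) For bosons and any $\alpha>0$, $\min\Nn\to\infty$ as $U\downarrow2\alpha$.
\end{corollary}

Thus the molecules are not always bipolarons. The same is true for fermions: the binding results of \cite{lewin,AH} give $E_{2n}<2E_n$ for any finite set of $n$, if $U/\alpha$ is close to $2$ and $\alpha$ is large, and then none of these $n$ lies in $\Nn$.

Let $\bar n=\max\Nn$. The next theorem describes all states of low energy.

\begin{theorem}\label{thm:2}
Let $0<\eps\le1$ and $D\ge\eps^{-1/2}$. Call a set of electrons an isolated molecule if its cardinality lies in $\Nn$, its diameter is at most $8\bar n\eps^{-1/2}$, and its distance to all other electrons exceeds $D$. In any normalized state with energy at most $N(e+\eps)$, the expected number of electrons belonging to no isolated molecule is at most $C\eps DN$. The constant $C$ depends only on $\alpha$, $U$ and the statistics.
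\end{theorem}

One can take $D=\eps^{-3/4}$, for example. Then all but a fraction $C\eps^{1/4}$ of the electrons lie in molecules whose distance is much larger than their size.

A gas of positive density needs a neutralizing background. Let $\Lambda\subset\R^3$ be bounded and measurable with $\rho|\Lambda|=N$, and let $\phi(x)=\rho\int_\Lambda|x-y|^{-1}\di y$. The background polarizes the crystal as well, and after a shift of the phonon field the Hamiltonian is
\[
\Hh_N^\Lambda=\Hh_N-u\sum_{i=1}^N\phi(x_i)+\frac{u\rho}2\int_\Lambda\phi\,.
\]
For $N=\bar nk$ we compare it with the energy of $k$ classical point charges of size $\bar n$,
\begin{equation}\label{def:J}
J=\inf_{y_1,\dots,y_k\in\R^3}\Big\{\sum_{a<b}\frac{\bar n^2}{|y_a-y_b|}-\bar n\sum_a\phi(y_a)+\frac\rho2\int_\Lambda\phi\Big\}\,.
\end{equation}

\begin{theorem}\label{thm:3}
There are $C,\rho_0>0$, depending only on $\alpha$, $U$ and the statistics, such that for $\rho\le\rho_0$ and all $\Lambda$ with $\rho|\Lambda|=N\in\bar n\mathbb N$,
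\[
\big|\infspec\Hh_N^\Lambda-Ne-uJ\big|\le C\rho^{1/2}N\,.
\]
\end{theorem}

For large cubes, $J/N$ converges to $e_{\rm Jel}\,\bar n^{2/3}\rho^{1/3}$, where $e_{\rm Jel}<0$ is the classical jellium constant \cite{LN,lewinR}. The energy per electron of the dilute polaron gas is therefore
\[
e+(U-2\alpha)\,e_{\rm Jel}\,\bar n^{2/3}\rho^{1/3}+O(\rho^{1/2})\,.
\]
Whether classical jellium crystallizes is a well-known open problem \cite{lewinR}, which we do not address. We also do not determine $\Nn$ for given parameters, nor do we prove that the order of $N_*$ is optimal.

The idea of \eqref{main} is to cut the system along a grid and to average over the position of the grid, as in \cite{CLY}. A similar average over cuts excludes large nuclei in the liquid drop model \cite{FKN}. For that classical model, an analogue of Theorem~\ref{thm:3} is proved in \cite{FLeS}. The difficulty here is the quantized field. Well separated groups of polarons were decoupled in \cite{FLST}, but our cuts pass through regions of arbitrary density. Discarding the phonons that straddle a cut costs about $1/d$ for an electron at distance $d$ from it, which is not integrable. We use localized modes, in the spirit of \cite{FdL}, and give each piece its own copy of the straddling modes, in a coherent state of Lee--Low--Pines type \cite{LLP}. This reduces the cost to $d^{-3}$ and preserves the statistics.

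\section{Decoupling of the Phonon Field}\label{sec:dec}

All constants in this section depend only on $\alpha$. We write $|\psi|$ for the norm of $\psi(X)$ in the spin and Fock variables, and $\langle A\rangle_\psi=\langle\psi|A\psi\rangle$.

Fix a real radial $\zeta\in C_c^\infty(\R^3)$, supported in the open unit ball, such that the Fourier transform of $\eta=\Delta\zeta$ satisfies $2\pi^2\int_0^\infty t\,\hat\eta(t)^2\di t=1$. A \emph{mode} is a pair $\lambda=(z,r)\in\Mm=\R^3\times(0,\infty)$, and it \emph{touches} $x$ if $|x-z|<r$. Let
\[
g_x(\lambda)=\sqrt\alpha\,r^{-5/2}\,\eta\big((x-z)/r\big)\,.
\]
A Fourier transform in $z$, followed by the unitary change of variables $t=r|k|$, maps $g_x$ to $v_x\otimes\pi\sqrt{2t}\,\hat\eta(t)$. The second factor is a unit vector in $L^2(\R_+)$. Hence replacing $L^2(\R^3)$ by $L^2(\Mm)$, and $v_x$ by $g_x$, only adds to $\Hh_N$ the number operator of an independent field. None of our statements is affected, and we use this representation from now on. We have
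\begin{equation}\label{gg}
\begin{gathered}
\int_\Mm g_xg_y\,\di\lambda=\frac\alpha{|x-y|}\,,\\
\int_{r\ge\ell}g_x^2\,\di\lambda=\frac C\ell\,,\qquad \int_{r\ge\ell}|\nabla_xg_x|^2\,\di\lambda=\frac{C'}{\ell^3}\,.
\end{gathered}
\end{equation}

Call $\psi$ \emph{regular} if it is a compactly supported Lipschitz function of $X$ with values in the form domain of $\di\Gamma(1)$, and $a_\lambda\psi=0$ for all sufficiently small $r$. Regular states form a form core, so it suffices to prove lower bounds for them. By the Lieb--Yamazaki bound, the form $\Phi(g_x)$ is the limit of $\Phi(g_x1_{r>\eps})$ as $\eps\to0$. On regular states it is thus an absolutely convergent integral over $\lambda$.

For a set $S$ of electrons let $g_i=g_{x_i}$, $g_S=\sum_{i\in S}g_i$ and $T_S=-\sum_{i\in S}\Delta_i$, and let $V_S$ be the sum of $|x_i-x_j|^{-1}$ over the pairs in $S$. For $\Aa\subset\Mm$ let
\begin{equation}\label{def:h}
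h_S(\Aa)=\int_\Aa\Big[(a_\lambda+g_S)^\dagger(a_\lambda+g_S)-\sum_{i\in S}g_i^2\Big]\di\lambda\,,
\end{equation}
where the terms $g_i^2$ are cancelled before integrating. We omit $S$ if it consists of all electrons. By \eqref{gg},
\begin{equation}\label{split}
\Hh_N=T+h(\Mm)+uV\,.
\end{equation}

Let $\delta_i=\min_{j\ne i}|x_i-x_j|$, with $\delta_1=\infty$ if $N=1$. Let $\Aa^*$ be the set of points touched by some mode in $\Aa$. The following local version of the Lieb--Yamazaki bound is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:uv}
There is an $s\in(0,1]$ such that for all measurable $\Aa\subset\{r<s\}$ and all regular $\psi$, with or without symmetry,
\[
\langle h(\Aa)\rangle_\psi\ge-\sum_i\int_{x_i\in\Aa^*}\Big(\tfrac12|\nabla_i\psi|^2+C(1+\delta_i^{-1})|\psi|^2\Big)\di X\,.
\]
\end{lemma}

We fix this $s$. Let $n_\lambda$ be the number of electrons touched by $\lambda$, and let
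\[
\kappa(r,n)=\begin{cases}r^{-7}n&\text{if }r\ge s\,,\\ r^{-5}n\min\{n,r^{-2}\}\,1_{n\ge2}&\text{if }r<s\,.\end{cases}
\]
If the electrons are divided into groups, $V^\ext$ denotes the sum of $|x_i-x_j|^{-1}$ over pairs from different groups.

\begin{lemma}\label{lem:dec}
Divide the electrons into groups $S$, which may be empty, and divide $\Mm$ into measurable sets $\Mm_S$ and a remainder $\Mm_0$. Let $\psi$ be regular, obey the statistics within each group, and be supported in $\prod_S\mathcal D_S$, where $\mathcal D_S\subset\R^{3|S|}$. Assume that
\begin{enumerate}
\item[(i)] on the support of $\psi$, no mode in $\Mm_S$ touches an electron outside $S$;
\item[(ii)] $\Hh_{|S|}\ge W_S$ on states supported in $\mathcal D_S$, for bounded functions $W_S$ of the positions, with $W_\emptyset=0$.
\end{enumerate}
Then
\[
\langle\Hh_N\rangle_\psi\ge\Big\langle\sum_SW_S+uV^\ext\Big\rangle_\psi-C\,\mathcal R(\psi)\,,
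\]
where, with $\Aa=\Mm_0\cap\{r<s\}$,
\[
\mathcal R(\psi)=\sum_i\int_{x_i\in\Aa^*}\big(|\nabla_i\psi|^2+(1+\delta_i^{-1})|\psi|^2\big)\di X+\Big\langle\int_{\Mm_0}\kappa(r,n_\lambda)\,\di\lambda\Big\rangle_\psi\,.
\]
\end{lemma}

\begin{proof}
By \eqref{split} and (i), on the support of $\psi$,
\begin{equation}\label{dec1}
\Hh_N=\sum_S\big(T_S+h_S(\Mm_S)+uV_S\big)+h(\Mm_0)+uV^\ext\,.
\end{equation}
For real $F\in L^2$, let $\Omega_F$ be the coherent state with $a_\lambda\Omega_F=-F(\lambda)\Omega_F$. If $F$ depends on $X$, then $\nabla\Omega_F\perp\Omega_F$ and $|\nabla\Omega_F|=\|\nabla F\|$.

Fix a non-empty $S$, and regard the other electrons and the modes outside $\Mm_S$ as spectators. We complete the field of $S$ by a new copy of the modes outside $\Mm_S$, in the state $\Omega_{F_S}$, where
\[
F_S=1_{\Mm_0}\operatorname{sgn}(g_S)\big(|g_S|-\tau\big)_+\,,\qquad \tau=1_{r<s}\,\sqrt\alpha\,\|\eta\|_\infty\,r^{-9/2}\,.
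\]
If $r<s$, then $F_S=0$ unless more than $r^{-2}$ electrons of $S$ are touched. In particular $F_S$ vanishes for small $r$, and it is a symmetric, Lipschitz, $L^2$-valued function of the positions in $S$. Hence $\psi\otimes\Omega_{F_S}$ is regular, obeys the statistics in $S$, and has the same position distribution as $\psi$. Applying (ii) to this state gives
\begin{equation}\label{dec2}
\langle W_S\rangle_\psi\le\big\langle T_S+h_S(\Mm_S)+uV_S\big\rangle_\psi+\Big\langle\int_{\Mm_0}I_S\,\di\lambda\Big\rangle_\psi
\end{equation}
with
\[
I_S=(g_S-F_S)^2-\sum_{i\in S}g_i^2+\sum_{i\in S}|\nabla_iF_S|^2\,.
\]

For $r\ge s$ we have $F_S=g_S$ on $\Mm_0$, and therefore
\[
\sum_SI_S\le-\sum_ig_i^2+C\kappa(r,n_\lambda)\,.
\]
For $r<s$, let $n$ be the number of electrons of $S$ touched by $\lambda$. If $n\le1$ then $I_S=0$. Otherwise
\[
I_S\le Cr^{-5}\min\{n,r^{-2}\}^2+Cr^{-7}n\,1_{n>r^{-2}}\le C\kappa(r,n)\,.
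\]
Since $\kappa$ is superadditive in $n$, this gives $\sum_SI_S\le C\kappa(r,n_\lambda)$ for $r<s$.

We insert \eqref{dec2} into \eqref{dec1}. By \eqref{def:h}, the modes of $\Mm_0$ with $r\ge s$ contribute at least $-\sum_i\int g_i^2$ to $h(\Mm_0)$. This cancels against the corresponding term in $\sum_SI_S$. The remaining part $h(\Aa)$ is bounded by Lemma~\ref{lem:uv}.
\end{proof}

We also need a converse for separated groups.

\begin{lemma}\label{lem:glue}
Let $\psi_1,\dots,\psi_k$ be normalized states, with $N$ electrons in total, supported in balls of radius $\ell$ whose centers $y_a$ are at least $4\ell$ apart. Then there is a mixed state of $N$ electrons with the correct statistics, whose position distribution is the symmetrized product of those of the $\psi_a$, and whose energy is at most
\[
\sum_a\langle\Hh\rangle_{\psi_a}+u\langle V^\ext\rangle+CN\ell^{-3}\,.
\]
\end{lemma}

\begin{proof}
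The sets $\Mm_a=\{r<\ell,\ |z-y_a|<2\ell\}$ are disjoint. A mode with $r<\ell$ can touch an electron of $\psi_a$ only if it lies in $\Mm_a$. Hence
\[
\langle\Hh\rangle_{\psi_a}\ge\langle T+h(\Mm_a)+uV\rangle_{\psi_a}-\sum_i\int_{r\ge\ell}g_i^2\,\di\lambda\,,
\]
the sum being over the electrons of $\psi_a$. Trace out the modes outside $\Mm_a$ in $\psi_a$, and take the tensor product over $a$. Put all remaining modes in the state $\Omega_F$ with $F=1_{r\ge\ell}\sum_{i=1}^Ng_i$. These modes contribute exactly $-\sum_i\int_{r\ge\ell}g_i^2$ to $h(\Mm)$, and $CN\ell^{-3}$ to $T$. Finally, symmetrizing or antisymmetrizing does not change the energy, since the balls are disjoint.
\end{proof}

Letting $\ell\to\infty$, we recover \eqref{subadd}. In particular $E_N\le NE_1\le0$.

\section{Application to the Many-Polaron Problem}

We first show that the errors in Lemma~\ref{lem:dec} are controlled by the energy. Let $V_R=\sum_{i<j}w_R(x_i-x_j)$, and
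\[
Y=\sum_i\delta_i^{-2}\quad\text{for fermions},\qquad Y=\sum_{i<j}\frac{1_{|x_i-x_j|\le3}}{|x_i-x_j|}\quad\text{for bosons}.
\]

\begin{lemma}\label{lem:apriori}
For $R\ge6$,
\begin{gather}
T+Y\le C(\Hh_N-uV_R)+CN\,,\label{ap1}\\
\sum_i\delta_i^{-1}+\int_{r<s}\kappa(r,n_\lambda)\,\di\lambda\le C(Y+N)\,.\label{ap2}
\end{gather}
The constant depends only on $\alpha$ and $q$ for fermions, and only on $\alpha$ and $U$ for bosons.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:uv} for $r<s$, and \eqref{def:h} and \eqref{gg} for $r\ge s$. This gives
\begin{equation}\label{ap3}
\Hh_N-uV_R\ge\tfrac12T+u(V-V_R)-C\sum_i(1+\delta_i^{-1})\,.
\end{equation}

\emph{Fermions.} Lieb and Yau \cite[Thm.~5]{LYau} proved that $\sum_i\delta_i^{-2}\le Cq^{2/3}T$ on antisymmetric functions with $q$ spin states. Since $V\ge V_R$, \eqref{ap1} follows from \eqref{ap3}.

For \eqref{ap2}, suppose that $\lambda$ touches $n\ge2$ electrons. The balls of radius $\delta_i/2$ around them are disjoint and lie in $B(z,2r)$, so $\sum\delta_i^3\le64r^3$. H\"older's inequality gives $n^{5/3}\le16r^2\sum\delta_i^{-2}$, where both sums are over the touched electrons. As $\min\{n,r^{-2}\}\le n^{2/3}r^{-2/3}$, we get $\int\kappa\,\di z\le Cr^{-2/3}Y$. This is integrable at $r=0$. Finally, $\delta_i^{-1}\le1+\delta_i^{-2}$.

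\emph{Bosons.} For $r<s$ we have $\kappa\le2r^{-5}n(n-1)$. The modes with $r<s$ that touch both $x_i$ and $x_j$ satisfy $r>|x_i-x_j|/2$, and integrating gives \eqref{ap2}.

For \eqref{ap1}, note that $V-V_R\ge Y/2$. Let $m_i$ be the number of other electrons within distance $3$ of $x_i$, so that $\sum_im_i\le6Y$. In view of \eqref{ap3}, it suffices to show that for any $A,\vartheta>0$,
\begin{equation}\label{ap4}
A\,\delta_i^{-1}\le-\Delta_i+\vartheta m_i+C_{A,\vartheta}\,.
\end{equation}
Fix the other electrons. By the IMS formula we may localize $x_i$ to a unit ball $B(b,1)$, at the cost of a constant. Let $m\le m_i$ be the number of other electrons in $B(b,2)$. For $0<\sigma\le1$ we have $\delta_i^{-1}\le\sigma^{-1}+\varphi$, where $\varphi$ is the maximum of $|x_i-x_j|^{-1}1_{|x_i-x_j|\le\sigma}$ over these $m$ electrons. Then $\int\varphi^{5/2}\le8\pi m\sqrt\sigma$. The standard bound $-\Delta-A\varphi\ge-C\int(A\varphi)^{5/2}$ \cite[Ch.~4]{LS} gives \eqref{ap4} if $\sigma$ is small.
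\end{proof}

Next we decompose a state into separated clusters. The partition of unity must be symmetric within each cluster, a point also addressed in \cite{AH}.

Let $\ell\ge1$ and $\chi_b(x)=\chi(x/\ell-b)$ for $b\in\Z^3$, where $\chi$ is smooth and supported in the unit ball, and $\sum_b\chi_b^2=1$. Given $\underline b=(b_1,\dots,b_N)$, join $i$ and $j$ if $|b_i-b_j|\le4$. The groups $S$ are the connected components of this graph. Let $\omega$ be the set of all vectors obtained from $\underline b$ by permutations within the groups, and define
\[
\Xi_\omega(X)=\Big(\sum_{\underline b\in\omega}\prod_i\chi_{b_i}(x_i)^2\Big)^{1/2},\qquad\psi_\omega=\Xi_\omega\psi\,.
\]
Then $\sum_\omega\Xi_\omega^2=1$, and $\Xi_\omega$ is Lipschitz and symmetric within each group. Let $\mathcal D_S$ consist of those positions of the electrons in $S$ that, after a permutation of $S$, satisfy $|x_i-\ell b_i|\le\ell$. The function $\Xi_\omega$ is supported in $\prod_S\mathcal D_S$, and on this set:
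\begin{enumerate}
\item[(P1)] the electrons of $S$ lie in a fixed ball of radius $4|S|\ell$;
\item[(P2)] if $|S|>m$, each member of $S$ has at least $m$ other members within distance $6m\ell$;
\item[(P3)] electrons in different groups are more than $2\ell$ apart.
\end{enumerate}

\begin{lemma}\label{lem:cl}
For each $\omega$ and each of its groups, let $W_S$ be a bounded function with $\Hh_{|S|}\ge W_S$ on states supported in $\mathcal D_S$. Then, for normalized $\psi$,
\[
\langle\Hh_N\rangle_\psi\ge\sum_\omega\Big\langle\sum_SW_S+uV^\ext\Big\rangle_{\psi_\omega}-CN\ell^{-2}\,.
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, the IMS error is
\[
\sum_\omega|\nabla\Xi_\omega|^2\le\sum_i\sum_b|\nabla\chi_b(x_i)|^2\le CN\ell^{-2}\,.
\]
Apply Lemma~\ref{lem:dec} to $\psi_\omega$, with $\Mm_S$ the set of modes satisfying $r<\ell$ and $|z-\ell b_i|<2\ell$ for some $i\in S$. These sets are disjoint and satisfy (i). The modes of $\Mm_0$ with $r<\ell$ touch no electron, so $\mathcal R(\psi_\omega)\le CN\ell^{-3}\|\psi_\omega\|^2$.
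\end{proof}

The following dichotomy rests, like the results of \cite{FLS}, on the fact that the Coulomb repulsion decays more slowly than the localization error. Its constants may depend on $n$ and $U$.

\begin{lemma}\label{lem:dich}
If $n=1$ or $E_n<\widetilde E_n$, then $n$ is bound. If $n$ is not bound, then $\mathcal E_n(\ell)\ge E_n+c/\ell$ for some $c>0$ and all $\ell\ge1$.
\end{lemma}

\begin{proof}
The function $d(\ell)=\mathcal E_n(\ell)-E_n$ is non-negative and non-increasing. For $\ell\ge4n$ we apply Lemma~\ref{lem:cl} on the scale $\ell/(4n)$, and write its error as $A\ell^{-2}$. If there is a single group we take $W_S=\mathcal E_n(\ell)$, using (P1). Otherwise we take $W_S=E_{|S|}$. With $\widetilde E_1=\infty$, this yields
\[
0\ge\min\{d(\ell),\widetilde E_n-E_n\}-A\ell^{-2}\,,
\]
which proves the first claim.

For states supported in a ball of radius $2\ell$, we have $V^\ext\ge1/(4\ell)$ whenever there are several groups. Hence
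\[
d(2\ell)\ge\min\{d(\ell),u/(4\ell)\}-A\ell^{-2}\,.
\]
Thus $f(\ell)=d(\ell)-\frac43A\ell^{-2}$ satisfies $f(2\ell)\ge\min\{f(\ell),u/(8\ell)\}$ for all $\ell$ beyond some $\ell_1$. If $n$ is not bound, then $f(\ell_2)>0$ for some $\ell_2\ge\ell_1$. By iteration, $d(2^k\ell_2)\ge\min\{f(\ell_2),u/(2^{k+2}\ell_2)\}$ for all $k\ge0$. The second claim follows since $d$ is monotone.
\end{proof}

\section{Proof of the Main Results}

\subsection{Proof of Theorem~\ref{thm:1}(a)}
Let $L=R/4\ge4$. For $t\in[0,L]^3$ consider the cubes $Q_b=t+Lb+[0,L)^3$, $b\in\Z^3$, and let $\Sigma_t$ be the union of their faces.

Fix a smooth non-decreasing function $\theta$, equal to $0$ on $(-\infty,-1]$ and to $\pi/2$ on $[1,\infty)$. Let $\xi\in[-1,1]^3$ be a random vector whose coordinates are independent with distribution function $\sin^2\theta$, and define
\[
\chi_b(x)=\operatorname{Prob}(x-\xi\in Q_b)^{1/2}\,.
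\]
These functions are smooth and $\sum_b\chi_b^2=1$. Moreover, $\sum_b|\nabla\chi_b|^2$ is bounded uniformly in $L$ and vanishes where $\dist(x,\Sigma_t)>1$.

Let $\psi$ be regular and normalized, and $\psi_{\underline b}=\psi\prod_i\chi_{b_i}(x_i)$. We apply Lemma~\ref{lem:dec} to $\psi_{\underline b}$, with the groups $S_b=\{i:b_i=b\}$, with $W_S=E_{|S|}$, and with
\[
\Mm_0=\{\dist(z,\Sigma_t)\le r+1\}\,,\qquad\Mm_{S_b}=\{z\in Q_b\}\setminus\Mm_0\,.
\]
A mode in $\Mm_{S_b}$ touches only points where $\chi_b=1$, so (i) holds. By \eqref{subadd}, $\sum_SE_{|S|}\ge E_N$. We sum over $\underline b$ and use the IMS formula, both for $\Hh_N$ and for the gradient term in $\mathcal R$. This gives
\begin{equation}\label{grid}
\langle\Hh_N\rangle_\psi\ge E_N+u\sum_{\underline b}\langle V^\ext\rangle_{\psi_{\underline b}}-C\,\mathcal R(\psi)-C\sum_i\big\langle1_{\dist(x_i,\Sigma_t)\le1}\big\rangle_\psi\,.
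\end{equation}

We now average over $t$. A given mode lies in $\Mm_0$ with probability at most $6(r+1)/L$. A point of $\Aa^*$ is within distance $3$ of $\Sigma_t$, and for a given point this has probability at most $18/L$. Since
\[
\int_{r\ge s}(r+1)\,\kappa(r,n_\lambda)\,\di\lambda=CN\int_s^\infty(r+1)r^{-4}\,\di r\le C'N\,,
\]
the bound \eqref{ap2} shows that the two error terms in \eqref{grid} average to at most $CL^{-1}\langle T+Y+N\rangle_\psi$.

In the average of $\sum_{\underline b}\langle V^\ext\rangle_{\psi_{\underline b}}$, the term $|x_i-x_j|^{-1}$ is weighted with the probability $P$ that $x_i-\xi_i$ and $x_j-\xi_j$ lie in different cubes. Here $\xi_i,\xi_j$ are independent copies of $\xi$. Let $y$ be a coordinate of $x_i-x_j$ with $|y|\ge|x_i-x_j|/2$, and let $y'$ be the same coordinate of $x_i-x_j-\xi_i+\xi_j$. Then $|y'-y|\le2$, $\mathbb Ey'=y$, and $P\ge\mathbb E\min\{1,|y'|/L\}$. If $|y|\ge L+2$, then $P=1$. Otherwise $|y'|\le2L$, and $P\ge\mathbb E|y'|/(2L)\ge|y|/(2L)$. In both cases $P/|x_i-x_j|\ge w_R(x_i-x_j)$. We conclude that
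\[
\langle\Hh_N-E_N-uV_R\rangle_\psi\ge-\frac CR\,\langle T+Y+N\rangle_\psi\,.
\]
If the left side is non-negative there is nothing to prove. Otherwise $\langle\Hh_N-uV_R\rangle_\psi\le E_N\le0$, and \eqref{ap1} gives $\langle T+Y\rangle_\psi\le CN$. This proves \eqref{main}. For fermions, none of the constants depends on $U$. \hfill\qed

\subsection{Proof of Theorem~\ref{thm:1}(b)}
For $\ell\ge8$, \eqref{main} with $R=2\ell$ gives
\[
\mathcal E_N(\ell)\ge E_N+\frac N{2\ell}\Big(\frac{u(N-1)}2-C_0\Big)\,.
\]
Hence no $N>N_*$ is bound, and $E_N=\widetilde E_N$ by Lemma~\ref{lem:dich}.

Next apply Lemma~\ref{lem:cl}, with $W_S=\mathcal E_N(4N\ell)\ge E_N+c/\ell$ if there is a single group, and $W_S=E_{|S|}$ otherwise. By (P3), there is a single group whenever $\diam X\le\ell$. Therefore
\[
c\,\operatorname{Prob}(\diam X\le\ell)\le\ell\,\langle\Hh_N-E_N\rangle_\psi+CN/\ell\,.
\]
The claim follows by taking the limit along the minimizing sequence first, and then $\ell\to\infty$. \hfill\qed

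\subsection{Proof of Corollary~\ref{cor}}
By iterating Theorem~\ref{thm:1}(b), every $E_N$ is a sum of energies $E_n$ with $n\le N_*$ and total particle number $N$. Hence $e=\min_{n\le N_*}E_n/n$. The smallest $n$ with $E_n=ne$ satisfies $n=1$ or $E_n<\widetilde E_n$, so it lies in $\Nn$. We have seen that no $n>N_*$ is bound.

The numbers $E_N-Ne$ are non-negative integer combinations of the finitely many numbers $E_m-me\ge0$ with $m\le N_*$. Only finitely many such values lie in any bounded interval. For $n\in\Nn$, $E_N-Ne$ does not increase under $N\mapsto N+n$. It is thus eventually constant on each residue class modulo $n$, which proves (a).

For bosons at $U=2\alpha$, one has $E_N\le-c\alpha^2N^{7/5}$ for large $N$ \cite{BFL}. Each $E_N$ is non-decreasing and right-continuous in $U$, being an infimum of increasing affine functions. Hence $e\to-\infty$ as $U\downarrow2\alpha$, while $E_n/n$ stays bounded for each fixed $n$. This proves (b). \hfill\qed

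\subsection{Proof of Theorem~\ref{thm:2}}
From now on, constants may depend on $U$. We claim that there is a $K$ such that for $\ell\ge1$, $R=K\ell$ and normalized $\psi$,
\begin{equation}\label{master}
\langle\Hh_N-Ne\rangle_\psi\ge u\sum_\omega\langle Z_\omega\rangle_{\psi_\omega}-CN\ell^{-2}\,,
\end{equation}
where
\[
Z_\omega=V^\ext+\frac12\sum_{S:\,|S|\notin\Nn}\ \sum_{i,j\in S}w_R(x_i-x_j)\,.
\]
Note that the terms $i=j$ are included.

For a group of size $n\in\Nn$ we take $W_S=ne$ in Lemma~\ref{lem:cl}. It remains to show that for $n=|S|\notin\Nn$,
\begin{equation}\label{bad}
\Hh_n\ge ne+\frac u2\sum_{i,j\in S}w_R(x_i-x_j)\quad\text{on states supported in }\mathcal D_S\,.
\end{equation}
Fix an integer $m\ge\max\{3,1+4C_0/u\}$, and let $R'=6m\ell$ and $K\ge12m$. Then
\[
w_{R'}(x)\ge w_R(x)+\frac{1_{|x|\le R'}}{2R'}\,.
\]
If $n>m$, then by (P2) at least $nm/2$ pairs are within distance $R'$. So \eqref{main}, applied with $R'$, gives
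\[
\Hh_n\ge ne+u\sum_{i<j}w_R(x_i-x_j)+\frac n{R'}\Big(\frac{um}4-C_0\Big)\,.
\]
The last term is at least $un/(4R')\ge un/(2R)$, which yields \eqref{bad}.

If $n\le m$, then either $E_n>ne$ or $n$ is not bound. In both cases (P1) and Lemma~\ref{lem:dich} give $\Hh_n\ge ne+c/\ell$, with one $c>0$ for these finitely many $n$. The last term in \eqref{bad} is at most $um^2/(2K\ell)$, so \eqref{bad} holds if $K$ is large. This proves \eqref{master}.

Now choose $\ell=\eps^{-1/2}\le D$. Under the assumption of the theorem, $\sum_\omega\langle Z_\omega\rangle_{\psi_\omega}\le C\eps N$. At most $2RZ_\omega$ electrons lie in groups with $|S|\notin\Nn$. A group with $|S|\in\Nn$ has diameter at most $8\bar n\ell$, so it is an isolated molecule unless another electron is within distance $D$ of it. At most $2DV^\ext$ groups have such a neighbor. Hence at most $CDZ_\omega$ electrons belong to no isolated molecule, and the theorem follows. \hfill\qed

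\subsection{Proof of Theorem~\ref{thm:3}}
Let $\ell=\rho^{-1/4}$ and $N=\bar nk$. Since $0\le-\Delta\phi\le4\pi\rho$, the uniform probability measure $\mu$ on a sphere of radius $R$ around $x$ satisfies
\begin{equation}\label{newton}
0\le\phi(x)-\int\phi\,\di\mu\le\tfrac{2\pi}3\rho R^2\,.
\end{equation}

\emph{Lower bound.} By \eqref{master}, it suffices to show that
\begin{equation}\label{class}
Z_\omega-\sum_i\phi(x_i)+\frac\rho2\int_\Lambda\phi\ge J-CN\rho R^2\,,\qquad R=K\ell\,.
\end{equation}
To each group with $|S|\in\Nn$ assign the measure $\sum_{i\in S}\delta_{x_i}$. To each remaining electron assign the uniform probability measure on the sphere of radius $R$ around it. Call these measures $\mu_a$. Their masses $m_a$ are at most $\bar n$ and add up to $\bar nk$.

By Newton's theorem, and since $|x|^{-1}$ and $w_R$ are superharmonic, $Z_\omega$ is at least the sum of the mutual Coulomb energies of the $\mu_a$. With \eqref{newton} we get
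\[
Z_\omega-\sum_i\phi(x_i)\ge\mathbb E\Big[\sum_{a<b}\frac{m_am_b}{|y_a-y_b|}-\sum_am_a\phi(y_a)\Big]-CN\rho R^2\,,
\]
where the $y_a$ are independent random points with laws $\mu_a/m_a$.

For fixed points, the bracket is concave along each line $(m_a,m_b)\mapsto(m_a+t,m_b-t)$. As long as two masses lie in $(0,\bar n)$, we can therefore move one of them to $0$ or $\bar n$, preserving the total mass and without raising the energy. Since the total mass is $\bar nk$, this ends with exactly $k$ masses equal to $\bar n$ and all others zero. This proves \eqref{class}.

\emph{Upper bound.} Define $r_0$ by $\frac{4\pi}3\rho r_0^3=\bar n$. We first recall an argument of Lieb (see \cite{lewinR}), which shows that in \eqref{def:J} we may assume $|y_a-y_b|\ge r_0$ for $a\neq b$.

For fixed $a$, the potential $y\mapsto\bar n\sum_{b\ne a}|y-y_b|^{-1}-\phi(y)$ behaves like $-\bar n/|y|$ at infinity, so it attains its minimum. Let $B=B(y_b,r_0)$ with $b\ne a$. The potential of the charge $\bar n\delta_{y_b}-\rho1_B$ is positive in $B$ and vanishes on $\partial B$, and the remaining part of the potential is superharmonic in $B$. Hence the minimum is not attained in $B$. Moving $y_1,\dots,y_k$ in turn to such minima gives the separation, and does not raise the energy.

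For small $\rho$ we have $4\ell\le r_0$. Since $\bar n\in\Nn$, there is a state of $\bar n$ electrons in a ball of radius $\ell$ with energy at most $\bar ne+C\ell^{-2}$. Place a copy of it at each $y_a$, rotate the copies independently about their centers, and combine them by Lemma~\ref{lem:glue}. We average over the rotations. By Newton's theorem, $\langle V^\ext\rangle$ becomes $\sum_{a<b}\bar n^2|y_a-y_b|^{-1}$. By \eqref{newton}, $-\sum_i\langle\phi(x_i)\rangle$ becomes at most $-\bar n\sum_a\phi(y_a)+CN\rho\ell^2$. Altogether,
\[
\infspec\Hh_N^\Lambda\le Ne+uJ+CN(\ell^{-2}+\rho\ell^2)=Ne+uJ+2C\rho^{1/2}N\,.
\]
This completes the proof. \hfill\qed

\appendix
\section{A Local Lieb--Yamazaki Bound}\label{app}

We prove Lemma~\ref{lem:uv}. For fixed $X$, let $\Aa_i$ be the set of modes in $\Aa$ that touch $x_i$ and no other electron, and let $D_i=\int_{\Aa_i}|a_\lambda\psi|^2\di\lambda$.

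Modes that touch no electron contribute a non-negative amount to $h(\Aa)$. On modes that touch at least two electrons we drop the square in \eqref{def:h}. There $g_i\ne0$ implies $r>\delta_i/2$, so by \eqref{gg} these modes contribute at least $-C\sum_i\delta_i^{-1}1_{x_i\in\Aa^*}$. It remains to bound, for each $i$,
\begin{equation}\label{app1}
\int D_i\,\di X+\big\langle\Phi(1_{\Aa_i}g_i)\big\rangle_\psi\,.
\end{equation}

Let $\chi$ be a smooth function with $0\le\chi\le1$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. Define
\[
G_i=1_\Aa\,\chi(r/\delta_i)\,\sqrt\alpha\,r^{-3/2}(\nabla\zeta)\big((x_i-z)/r\big)\,,\qquad f_i=1_{\Aa_i}g_i-\dv_{x_i}G_i\,.
\]
A mode with $r\le\delta_i/2$ that touches $x_i$ touches no other electron. Hence $G_i$ and $f_i$ are supported in $\Aa_i$, and they vanish unless $x_i\in\Aa^*$. Since $\eta=\Delta\zeta$, we have $f_i=0$ for $r<\delta_i/4$. Moreover, $|\nabla_i\chi(r/\delta_i)|\le C\delta_i^{-1}1_{r\le\delta_i/2}$. It follows that
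\[
\|G_i\|^2\le C_1\alpha s\,,\qquad\|f_i\|^2\le C_1\alpha/\delta_i\,,
\]
with $C_1$ depending only on $\zeta$ and $\chi$.

For fixed $X$, the expectation of $\Phi(f_i)$ is bounded in absolute value by
\[
2\|f_i\|D_i^{1/2}|\psi|\le\tfrac12D_i+2\|f_i\|^2|\psi|^2\,.
\]
An integration by parts in $x_i$, for each mode separately, gives
\[
\big\langle\Phi(\dv_{x_i}G_i)\big\rangle_\psi=-2\operatorname{Re}\langle\nabla_i\psi|\Phi(G_i)\psi\rangle\,.
\]
By the canonical commutation relations, $|\Phi(G_i)\psi|\le\|G_i\|(2D_i^{1/2}+|\psi|)$. Therefore
\[
2|\nabla_i\psi|\,|\Phi(G_i)\psi|\le\tfrac12D_i+1_{x_i\in\Aa^*}\big(9\|G_i\|^2|\nabla_i\psi|^2+|\psi|^2\big)\,.
\]
The two terms $\frac12D_i$ are absorbed by the first term in \eqref{app1}. Choosing $s\le1$ with $9C_1\alpha s\le1/2$ proves the lemma. \hfill\qed

\end{document}
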